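\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{The $\Gamma$-hull and Boney's Dividing Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Boney's dividing line for a structure that omits a finite set $\Gamma$ of unary types: under a closure hypothesis, either the structure is determined by its theory among the structures omitting $\Gamma$, or it has extensions omitting $\Gamma$ in every large cardinality. Each alternative follows from one application of first-order compactness. The argument also removes the assumption that the types are countable. We close with applications to torsion modules.
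\end{abstract}

\maketitle

\section{Introduction}

A complete first-order theory has either a single finite model or models of every large size. Once the models are required to omit types, this dichotomy can fail, as there may be many models and yet a bound on their size. Boney \cite[Theorems 3.12 and 3.13]{boney} showed that it is restored when the types are omitted in a sufficiently uniform way. His proof obtains uniqueness from a finite injury construction of an isomorphism. It obtains large models by transfinitely iterating the $\Gamma$-ultraproduct, a modified ultraproduct with its own versions of \L o\'{s}' Theorem.

We show that both constructions can be dispensed with. Throughout, we work with
\begin{itemize}
	\item a language $L$;
	\item a finite set $\Gamma$ of unary types, each an arbitrary set of $L$-formulas in the variable $x$; and
	\item an $L$-structure $M$ that omits $\Gamma$, meaning that it omits each member of $\Gamma$.
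\end{itemize}

The following notion, taken from \cite[Section 2.5]{boney}, is the only one we need in place of the $\Gamma$-ultraproduct.

\begin{defin}
A \emph{witness formula} is a formula $\beta(x)$ of the form $\bigwedge_{p\in\Gamma}\neg\phi_p(x)$, where $\phi_p\in p$ for each $p \in \Gamma$. The \emph{$\Gamma$-hull} of an $L$-structure $P$ is the set
$$\Gamma(P):=\bigcup\{\beta(P) : \beta \text{ is a witness formula}\}.$$
\end{defin}

Thus $P$ omits $\Gamma$ iff $\Gamma(P)=P$. As in \cite{boney}, the dividing line is whether some witness formula has infinitely many solutions in $M$. If one does, we enlarge its solution set in an elementary extension and take the hull. If none does, we embed $M$ in an elementary extension of a competing model $N$. Finite definable sets do not grow in elementary extensions, so the image lies in $N$, and counting shows that it is all of $N$.

Section \ref{hull-sec} records two properties of the hull. Section \ref{div-sec} states and proves the dividing line (Theorems \ref{main-thm} and \ref{nice-thm}). These two sections contain the whole proof, and they quote only compactness, the L\"owenheim--Skolem Theorem, and the Tarski--Vaught test. Section \ref{ex-sec} gives examples that account for the exact wording of Theorem \ref{main-thm}. Section \ref{mod-sec} treats torsion modules, and includes a short derivation of Boney's \L o\'{s}' Theorem over PIDs.

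The ingredients have familiar sources. The embedding comes from the method of diagrams, used as in the existential amalgamation theorem (see Hodges \cite[Section 6.5]{hodges}). The counting is that behind the standard fact that elementarily equivalent structures have isomorphic algebraic closures of the empty set. Cutting a large extension down to a union of definable sets is the idea of the $\Gamma$-ultraproduct itself. It also appears in Hrushovski's local logic \cite{hrushovski}, and Rodriguez Fanlo and Segel \cite[Theorem 1.10]{rfs} use it for an upward L\"owenheim--Skolem Theorem in that setting. Our contribution is to observe that these tools already prove the dividing line, of which the only earlier proof we know is Boney's. He singles out the countability of the types as essential to his argument; it is not used below.

\section{Properties of $\Gamma(P)$}\label{hull-sec}

In this section, $P$ is an elementary extension of $M$. Since $M$ omits $\Gamma$ and $\beta(M)\subset\beta(P)$ for each $\beta$, we have $M\subset\Gamma(P)$. The two definitions below are \cite[Definitions 2.2 and 2.8]{boney} for the single structure $M$, with choice functions on $\Gamma$ written as witness formulas.

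\subsection{Substructure}

\begin{defin}
$M$ is \emph{$\Gamma$-closed} iff, for every $n$-ary function symbol $F$ and witness formulas $\beta_1,\dots,\beta_n$, there is a witness formula $\beta$ such that $M$ satisfies
\begin{equation}\label{closed-eq}
\forall \by\Big(\bigwedge_{i}\beta_i(y_i)\to\beta\big(F(\by)\big)\Big).
\end{equation}
\end{defin}

Call $\Gamma$ \emph{existential} (or \emph{quantifier-free}) if all formulas in its types are. Write $M\subset_\forall N$ if $M$ is a substructure of $N$ and every universal formula true of a tuple in $M$ remains true of it in $N$. In that case, $N$ satisfies every $\exists\forall$-sentence true in $M$, with the same witnesses.

\begin{prop}\label{closed-prop}
If $\Gamma$ is existential and $M$ is $\Gamma$-closed, then $\Gamma(P)$ is a substructure of $P$ that omits $\Gamma$, and $M\subset_\forall\Gamma(P)$.
\end{prop}

{\bf Proof:} The sentences (\ref{closed-eq}) hold in $P$, so $\Gamma(P)$ is closed under the functions. It contains the constants because it contains $M$. Hence it is a substructure, and universal formulas pass down to it from $P$. Applied to the witness formulas, which are universal, this shows that $\Gamma(P)$ omits $\Gamma$. Applied to universal formulas true in $M$, and so in $P$, it gives $M\subset_\forall\Gamma(P)$. \hfill\dag

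\subsection{Elementary Substructure}

\begin{defin}
$M$ is \emph{$\Gamma$-nice} iff, for every formula $\phi(x,y_1,\dots,y_n)$ and witness formulas $\beta_1,\dots,\beta_n$, there is a witness formula $\beta$ such that $M$ satisfies
\begin{equation}\label{nice-eq}
\forall \by\Big(\Big(\bigwedge_{i}\beta_i(y_i)\wedge\exists x\,\phi(x,\by)\Big)\to\exists x\big(\beta(x)\wedge\phi(x,\by)\big)\Big).
\end{equation}
\end{defin}

\begin{prop}\label{nice-prop}
If $M$ is $\Gamma$-nice, then $M\prec\Gamma(P)\prec P$ and $\Gamma(P)$ omits $\Gamma$.
\end{prop}

{\bf Proof:} The sentences (\ref{nice-eq}) hold in $P$, so $\Gamma(P)$ meets every nonempty subset of $P$ that is definable over $\Gamma(P)$. By the Tarski--Vaught test, $\Gamma(P)\prec P$. It follows that $M\prec\Gamma(P)$, and that each element of $\Gamma(P)$ satisfies a witness formula in $\Gamma(P)$. \hfill\dag

\section{The Dividing Line}\label{div-sec}

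When the types are countable, the next two results are \cite[Theorem 3.12]{boney}, together with its footnote on quantifier-free types, and \cite[Theorem 3.13]{boney}.

\begin{theorem}\label{main-thm}
Suppose $\Gamma$ is finite and existential, and $M$ omits $\Gamma$ and is $\Gamma$-closed. Then one of the following holds:
\begin{enumerate}
	\item[$(a)$] if $N$ omits $\Gamma$ and the same $\exists\forall$-sentences are true in $M$ and in $N$, then $N\cong M$; or
	\item[$(b)$] for every cardinal $\kappa\geq\|M\|+|L|$, there is $N$ of size $\kappa$ that omits $\Gamma$ and has $M\subset_\forall N$. In particular, $N$ is a model of the $\exists\forall$-theory of $M$.
\end{enumerate}
If $\Gamma$ is quantifier-free, then ``$\exists\forall$-sentences'' can be replaced by ``existential sentences'' in $(a)$.
\end{theorem}

\begin{theorem}\label{nice-thm}
Suppose $\Gamma$ is finite, and $M$ omits $\Gamma$ and is $\Gamma$-nice. Then one of the following holds:
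\begin{enumerate}
	\item[$(a)$] if $N$ omits $\Gamma$ and $N\equiv M$, then $N\cong M$; or
	\item[$(b)$] for every cardinal $\kappa\geq\|M\|+|L|$, there is $N\succ M$ of size $\kappa$ that omits $\Gamma$.
\end{enumerate}
\end{theorem}

{\bf Proof of Theorems \ref{main-thm} and \ref{nice-thm}:} There are two cases.

\medskip

{\bf Case 1:} $\beta(M)$ is finite for every witness formula $\beta$. We prove $(a)$.

For Theorem \ref{main-thm}, let $\Delta$ be the set of universal formulas, or of quantifier-free formulas for its last assertion. For Theorem \ref{nice-thm}, let $\Delta$ be the set of all formulas. Up to logical equivalence, $\Delta$ is closed under conjunction and contains the quantifier-free formulas and the witness formulas. We are given $N$ that omits $\Gamma$ and agrees with $M$ on all sentences $\exists\bx\,\delta(\bx)$ with $\delta\in\Delta$. The statement ``$\beta$ has at least $k$ solutions'' is such a sentence, so
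$$|\beta(N)|=|\beta(M)|<\omega\quad\text{for every witness formula }\beta.$$

Take new constants $c_a$ for $a\in M$, and add to the elementary diagram of $N$ the sentences
$$\delta(c_{a_1},\dots,c_{a_n}),\quad\text{where }\delta\in\Delta\text{ and }M\vDash\delta(a_1,\dots,a_n).$$
A finite conjunction of the added sentences is equivalent to a single one with the $a_i$ distinct. It can be satisfied in $N$, since $\exists\bx\,\delta(\bx)$ holds in $M$ and hence in $N$. By compactness, there are $P\succ N$ and a map $f:M\to P$ that preserves the formulas of $\Delta$. In particular, $f$ is an embedding.

For each witness formula $\beta$, we have $\beta(P)=\beta(N)$ because $\beta(N)$ is finite. So $f$ maps $\beta(M)$ injectively into $\beta(N)$, and therefore onto it. Both $M$ and $N$ omit $\Gamma$, so taking the union over $\beta$ gives $f(M)=N$. Thus $f:M\cong N$.

\medskip

{\bf Case 2:} $\beta(M)$ is infinite for some witness formula $\beta$. We prove $(b)$.

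Add to the elementary diagram of $M$ the assertion that $\kappa$ new constants are distinct solutions of $\beta$. By compactness and L\"owenheim--Skolem, there is $P\succ M$ with $\|P\|=|\beta(P)|=\kappa$. Set $N:=\Gamma(P)$. It has size $\kappa$ because $\beta(P)\subset N\subset P$, and it has the other required properties by Proposition \ref{closed-prop} or Proposition \ref{nice-prop}, respectively. \hfill\dag

\section{Examples}\label{ex-sec}

The statement in \cite{boney} speaks of the ``same $\exists\forall$-theory'' in both alternatives, and of extensions of ``all sizes.'' The proof there uses agreement on all $\exists\forall$-sentences in $(a)$, and in $(b)$ it produces arbitrarily large models of the $\exists\forall$-theory of $M$ that omit $\Gamma$. Theorem \ref{main-thm} makes this explicit. The examples below show that the stronger readings are not available. None of them is needed for the proof.

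\begin{example}
In $(b)$, we cannot require $M$ and $N$ to agree on all $\exists\forall$-sentences.
\end{example}

{\bf Proof:} Let $M$ be the disjoint union of $\omega$ and $\mathcal{P}(\omega)$, with a predicate $Q$ for $\omega$, constants $c_n$ for $n<\omega$, and the membership relation between the two parts. Let $\Gamma$ consist of the type $\{Q(x)\wedge x\neq c_n : n<\omega\}$. Then $M$ omits $\Gamma$, and it is $\Gamma$-closed since its only function symbols are constants. A countable elementary substructure refutes $(a)$. If $N$ agrees with $M$ on all $\exists\forall$-sentences, then it satisfies the $\forall\exists$-sentence saying that elements outside $Q$ are determined by their members in $Q$. If $N$ also omits $\Gamma$, then $\|N\|\leq 2^{\aleph_0}$. \hfill\dag

\begin{example}
In $(a)$, it is not enough that $N$ be a model of the $\exists\forall$-theory of $M$.
\end{example}

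{\bf Proof:} Let $M=(\omega,<,c_n)_{n<\omega}$, where $c_n$ names $n$, and let $\Gamma$ consist of the type $\{x\neq c_n:n<\omega\}\cup\{\exists y\,(x<y)\}$. Again $M$ omits $\Gamma$ and is $\Gamma$-closed. In a linear order omitting $\Gamma$, an unnamed element must be the maximum, so $(b)$ fails. The order $\omega+1$ omits $\Gamma$ and is not isomorphic to $M$. It embeds over $M$ into any proper elementary extension of $M$, so $M\subset_\forall\omega+1$. \hfill\dag

\begin{example}
If $2^{\aleph_0}>\aleph_1$, then the term $|L|$ cannot be dropped from $(b)$, even when $\Gamma=\emptyset$.
\end{example}

{\bf Proof:} This is a classical obstruction to upward L\"owenheim--Skolem below the size of the language. Let $M$ be $\omega$ with every element named and with a function $F_\eta$ for each $\eta\in{}^\omega 2$, where $F_\eta(n)$ codes $\eta\upharpoonright n$. As $M$ is infinite, $(a)$ fails. For $\eta\neq\nu$, a universal sentence says that $F_\eta$ and $F_\nu$ agree only at certain named elements. So any unnamed element in a model of the universal theory of $M$ has $2^{\aleph_0}$ distinct images, and no such model has size $\aleph_1$. \hfill\dag

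\section{Torsion Modules}\label{mod-sec}

Let $R$ be a commutative ring with unity and $L$ the language of $R$-modules. Let $\Gamma$ consist of the type
$$tor(x):=\{rx\neq 0 : r\in R\text{ is not a zero divisor}\}.$$
The witness formulas are the corresponding equations $rx=0$, and the hull of a module $P$ is its torsion submodule $t(P)$.

\subsection{Commutative Rings}

The following is \cite[Corollary 5.2]{boney} without the assumption that $R$ is countable.

\begin{cor}
Let $M$ be a torsion $R$-module. Either every torsion module that agrees with $M$ on existential sentences is isomorphic to $M$, or $M$ has a torsion $\subset_\forall$-extension of each size $\kappa\geq\|M\|+|R|$.
\end{cor}

{\bf Proof:} If $ra=0$ and $sb=0$, then $rs$ kills $a+b$ and $r$ kills every multiple of $a$. So $M$ is $\Gamma$-closed, and the quantifier-free case of Theorem \ref{main-thm} applies. The extensions are modules because the module axioms are universal. \hfill\dag

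\subsection{PIDs}

Now let $R$ be a PID. Here the hull also gives a quick route to \L o\'{s}' Theorem for torsion modules \cite[Theorem 5.10]{boney}. The ingredients are Boney's. We arrange them around the purity of $t(P)$, which he uses for amalgamation in \cite[Section 5.4]{boney}.

A \emph{p.\,p.\ formula} has the form $\exists\by\,\sigma(\bx,\by)$, where $\sigma$ is a finite system of homogeneous $R$-linear equations. An \emph{invariants condition} is a sentence
$$\exists v_1,\dots,v_k\Big(\bigwedge_{i}\phi(v_i)\wedge\bigwedge_{i<j}\neg\psi(v_i-v_j)\Big)$$
with $\phi$ and $\psi$ p.\,p. Like the original proof, ours uses the Baur--Monk theorem.

\begin{fact}[{\cite[2.13]{prest}}]\label{bm-fact}
Modulo the theory of $R$-modules, every formula is equivalent to a boolean combination of p.\,p.\ formulas and invariants conditions.
\end{fact}

\begin{theorem}\label{tor-thm}
If $R$ is a PID and the $R$-module $P$ is elementarily equivalent to a torsion module $M$, then $t(P)\prec P$.
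\end{theorem}

{\bf Proof:} Suppose $P\vDash\sigma(\ba,\bb)$, where $\ba\in t(P)$ and $\sigma$ is a system as above. The submodule generated by $\ba$ and $\bb$ is finitely generated over a PID, so it has a linear projection $\pi$ onto its torsion submodule. Then $\pi(\ba)=\ba$, so $t(P)\vDash\sigma(\ba,\pi(\bb))$. Hence p.\,p.\ formulas with parameters in $t(P)$ have the same truth value in $t(P)$ and in $P$.

An invariants condition has the form $\exists\bv\,\theta(\bv)$, with $\theta$ a boolean combination of p.\,p.\ formulas. So it passes from $t(P)$ to $P$. Conversely, if it holds in $P$, then it holds in $M$, where some $r\neq0$ kills the finitely many witnesses. Then $\exists\bv\,(\theta(\bv)\wedge r\bv=0)$ holds in $M$ and hence in $P$. Its witnesses in $P$ lie in $t(P)$ and satisfy $\theta$ there. Fact \ref{bm-fact} now gives $t(P)\prec P$. \hfill\dag\\

Given torsion modules $M_i$ for $i\in I$ and an ultrafilter $U$ on $I$, Boney's $\prod^{tor}M_i/U$ consists of those $[f]_U\in\prod M_i/U$ for which some $r\neq0$ has $\{i: rf(i)=0\}\in U$.

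\begin{cor}
Let $R$ be a PID.
\begin{enumerate}
	\item If the torsion modules $M_i$ are elementarily equivalent, then, for every formula $\phi$ and all $[f_1]_U,\dots,[f_n]_U\in\prod^{tor}M_i/U$,
	$$\{i\in I:M_i\vDash\phi(f_1(i),\dots,f_n(i))\}\in U\iff{\prod}^{tor}M_i/U\vDash\phi([f_1]_U,\dots,[f_n]_U).$$
	\item If $M$ is a torsion module, then either every torsion $N\equiv M$ is isomorphic to $M$, or $M$ has a torsion elementary extension of each size $\kappa\geq\|M\|+|R|$.
\end{enumerate}
\end{cor}

{\bf Proof:} For (1), set $P:=\prod M_i/U$. Then $P\equiv M_i$ and $\prod^{tor}M_i/U=t(P)$, so the claim follows from Theorem \ref{tor-thm} and the classical \L o\'{s}' Theorem. For (2), run the proof of Theorem \ref{nice-thm}. Niceness entered it only through Proposition \ref{nice-prop}, whose conclusion is supplied by Theorem \ref{tor-thm}. \hfill\dag

\end{document}
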